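\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OE}{}
\renewcommand{\OE}{\cO_{\mathcal E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
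\newcommand{\Dcris}{D_{\mathrm{cris}}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname{Nm}}

\title[The Hahn-Witt Frobenius and crystalline representations]
{On the Hahn-Witt Frobenius and the algebraicity of crystalline representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The field of Hahn-Witt series in a uniformizer $\pi$ of a $p$-adic field defines a Frobenius conjugacy class $\varphi_\pi$ in the absolute Galois group. Efimov computed its image in the abelianization, answering a question of Kontsevich. We study its action on $p$-adic representations of arbitrary dimension. The classes attached to the uniformizers $\zeta_{p^j}-1$ converge in $G_{\Q_p}$, and we prove that the eigenvalues of the limit on a crystalline representation $V$ are algebraic over any field of definition of $\Dcris(V)$. In particular, they are algebraic numbers for all modular forms of level prime to $p$.

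More generally, for an unramified extension $K$ of $\Q_p$ we construct a dense family of conjugacy classes in $G_K$ with this property. For semisimple $V$ their eigenvalues generate the field of definition of $\Dcris(V)$, up to algebraic extensions. The proof is based on a non-abelian explicit reciprocity law, valid for all Hodge-Tate weights, which expresses the action of these classes through the values of polynomial matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the action of the Hahn-Witt Frobenius on $p$-adic Galois representations. Let $K$ be a finite extension of $\Q_p$ with residue field $k=\FF_q$, $q=p^d$, and let $\pi$ be a uniformizer. The series $\sum_{i\in\Q}[a_i]\pi^i$ with $a_i\in\bar k$ and with well-ordered support form an algebraically closed extension $HW_{(K,\pi)}(\bar k)$ of $K$, see \cite{La86,Po93,Ef24}. Raising all the coefficients to the $q$-th power is an automorphism of this extension. It defines a conjugacy class $\varphi_\pi$ in the absolute Galois group $G_K$.

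Kontsevich asked by which $p$-adic unit $\varphi_p\in G_{\Q_p}$ acts on $\Z_p(1)$. Efimov \cite{Ef24} proved that this unit is $-1$, and that in general $\varphi_\pi$ lifts the Artin symbol of $-\pi$. He also raised the problem of understanding the classes $\varphi_\pi$ beyond their abelianization.

One feature of Efimov's answer is that it is an algebraic number. On the $\ell$-adic cohomology of a variety over $K$, with $\ell\ne p$, every lift of Frobenius has algebraic eigenvalues. For $\ell=p$ this already fails for $\Q_p(1)$, on which a general lift of Frobenius acts by a transcendental number. This suggests the following extension of Kontsevich's question.

\begin{ques}
How does the Hahn-Witt Frobenius act on $p$-adic representations of geometric origin? Are there canonical Frobenius elements whose eigenvalues on such representations are algebraic?
\end{ques}

Here is a special case of our main result.

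\begin{theo}\label{th:modular}
The classes $\varphi_{\zeta_{p^j}-1}$, attached to the fields $\Q_p(\zeta_{p^j})$, converge to a conjugacy class $\varphi_{\cyc}$ in $G_{\Q_p}$. For every newform of weight at least $2$ and of level prime to $p$, the eigenvalues of $\varphi_{\cyc}$ on the associated $p$-adic Galois representation are algebraic numbers.
\end{theo}

To state the general result, suppose that $K$ is unramified over $\Q_p$, and let $\phi$ be the Frobenius of $W=W(k)$. By a \emph{Lubin-Tate polynomial} we mean a monic polynomial $f\in uW[u]$ of degree $p$ such that $f/u$ is Eisenstein. The main examples are $f_{\cyc}=(1+u)^p-1$ and $u^p+pu$. Extend $\phi$ to $W[u]$ by $\phi(u)=f$, and put $g=\phi^d(u)$. Thus $g=f$ if $K=\Q_p$. We write $g^{[m]}$ for the $m$-th iterate of $g$.

Choose $\pi_0=0$, $\pi_1\neq0,\pi_2,\dots$ such that $f^{\phi^{-j}}(\pi_j)=\pi_{j-1}$, where $\phi^{-j}$ is applied to the coefficients. Then $\pi_j$ is a uniformizer of $K_j=K(\pi_j)$, and the classes $\varphi_{\pi_j}$ converge to a class $\varphi_f$ in $G_K$ (Proposition \ref{prop:limit}). This class has a natural family of companions. The field of norms of the tower $(K_j)$ is $k((u))$, and the theorem of Katz and Gabber attaches a class $\Fr_{f,x}$ in $G_K$ to every closed point $x$ of $\Gm=\Spec k[u^{\pm1}]$, see Sections \ref{sec:KG} and \ref{sec:LT}. If $x$ has degree $m$, we denote by $\tilde x\in W(\FF_{q^m})$ a lift of $x$ with $g^{[m]}(\tilde x)=\tilde x$. For $f=f_{\cyc}$, the number $1+\tilde x$ is zero or a root of unity.

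Let $V$ be a crystalline representation of $G_K$ over $\Qpb$, of dimension $n$. Put
$$D=\Dcris(V)\otimes_{K\otimes\Qpb}\Qpb.$$
This space has a linear Frobenius $\Phi=\phi^d$ and $d$ filtrations $\Fil_j$, $1\le j\le d$, which are the images of $\phi^j(\Fil\Dcris(V))$. These data are equivalent to $\Dcris(V)$. We say that $\Dcris(V)$ is \emph{defined over} a subfield $F\subset\Qpb$ if $\Phi$ and all the $\Fil_j$ are defined over $F$ in some basis of $D$. We call $V$ \emph{effective} if the jumps of its Hodge filtration are non-negative, as is the case for the cohomology of a variety.

\begin{theo}\label{th:main}
Let $K$ be unramified over $\Q_p$, let $V$ be a crystalline representation of $G_K$, and let $F\subset\Qpb$ be an algebraically closed subfield.

1) Suppose that $\Dcris(V)$ is defined over $F$, and let $f$ be a Lubin-Tate polynomial whose coefficients are algebraic numbers. Then the eigenvalues of $\varphi_f$ and of all the $\Fr_{f,x}$ on $V$ lie in $F$. More precisely, if $V$ is effective, then there are matrices $A\in M_n(F[u])$ and $U\in\GL_n(F[u^{\pm1/N}])$, with $p\nmid N$, such that we have the following conjugacies:
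\begin{align*}
\Phi|D&\sim A(0),\\
\Fr_{f,x}^{-1}|V&\sim A(\tilde x)A(g(\tilde x))\cdots A(g^{[m-1]}(\tilde x)),\qquad m=\deg x,\\
\varphi_f^{-1}|V&\sim \bigl(U(u)^{-1}A(u)U(g(u))\bigr)\big|_{u=\infty}.
\end{align*}

2) Conversely, suppose that $V$ is semisimple and that the eigenvalues of all the $\Fr_{f_{\cyc},x}$ on $V$ lie in $F$. Then $\Dcris(V)$ is defined over $F$.
\end{theo}

There is no restriction on $p$, on $n$, on the Hodge-Tate weights or on the reduction of $V$. The matrix $A$ is described by polynomial equations which are written in terms of $\Dcris(V)$, together with integrality and a condition on its reduction (Theorem \ref{th:reciprocity}). For example, let $p>2$, $K=\Q_p$ and $f=u^p+pu$. Let $V$ be two-dimensional with Hodge jumps $0$ and $p+1$, and let $X^2-aX+p^{p+1}$ be the characteristic polynomial of $\Phi$, where $|a|\le|p|$. In Section \ref{sec:computations} we find that
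\begin{equation}\label{eq:example}
\det(X-\varphi_f|V)=X^2-\frac{(p+1)a}{p+p^p}X+1.
\end{equation}

Theorem \ref{th:modular} follows from Proposition \ref{prop:limit} and Theorem \ref{th:main}. Indeed, the representation attached to a newform of level prime to $p$ is crystalline, and $\Phi$ has algebraic eigenvalues \cite{Sc90}. A generator of the Hodge line is either a cyclic vector for $\Phi$ or the first vector of a Jordan basis. In both cases $\Dcris(V)$ is defined over $\overline\Q$.

Letting $f$ vary, we see that Fontaine's functor, which is defined by means of transcendental periods, preserves fields of definition in the following sense.

\begin{cor}\label{cor:dense}
Let $K$ be unramified over $\Q_p$. Let $\Sigma\subset G_K$ be the union of the conjugacy classes $\Fr_{f,x}$, where $f$ runs through the Lubin-Tate polynomials with algebraic coefficients over the finite unramified extensions of $K$. Then $\Sigma$ is dense in $G_K$. For every semisimple crystalline representation $V$, the algebraic closure of the field generated by the eigenvalues of the elements of $\Sigma$ on $V$ is the smallest algebraically closed field of definition of $\Dcris(V)$.
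\end{cor}

\begin{remark}
Theorem \ref{th:main} can be viewed as a non-abelian explicit reciprocity law. Let $f=f_{\cyc}$, $x\in k^*$ and $\zeta=1+\tilde x$. By class field theory for $k(u)$, the class $\Fr_{f,x}$ lifts the Artin symbol of $u/(u-x)\in k((u))^*$, that is, of the norm compatible system of cyclotomic numbers $(\zeta_{p^j}-1)/(\zeta_{p^j}-\zeta^{1/p^j})$. For extensions of $\Q_p$ by $\Q_p(h)$, the action of such symbols is given by the Coates-Wiles derivatives \cite[\S2]{BK90}, and the algebraicity is that of generalized Bernoulli numbers.
\end{remark}

The first step of the proof is an algebraization theorem (Theorem \ref{th:algebraization}): a Frobenius module of finite height over a power series ring has a canonical model over the polynomial ring. It applies to Breuil-Kisin modules as well as to Wach modules. This gives the following description of the classes $\varphi_\pi$ themselves.

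\begin{theo}\label{th:finite_level}
Let $K$ be any finite extension of $\Q_p$, let $\pi$ be a uniformizer, and let $V$ be an effective semistable representation of $G_K$. In a suitable basis of the Breuil-Kisin module of $V$, the linearized Frobenius $\phi^d$ has a polynomial matrix $A(u)$ with the following properties. The matrix $A(0)$ is conjugate to the linearized crystalline Frobenius, and for some $U\in\GL_n(\Qpb[u^{\pm1/N}])$ we have
$$\varphi_\pi^{-1}|V\sim\bigl(U(u)^{-1}A(u)U(u^q)\bigr)\big|_{u=\infty}.$$
\end{theo}

For $V=\Q_p(-1)$ and $\pi=p$ we have $A=p-u$, and Efimov's $-1$ is the leading coefficient. We make no claim of algebraicity in Theorem \ref{th:finite_level}. The second step of the proof of Theorem \ref{th:main} uses the fact that the Frobenius lift sends the singularities of a Wach module to its fixed point $u=0$, whereas $\pi$ has an infinite orbit under $u\mapsto u^q$. For the same reason our proof of Theorem \ref{th:main} does not cover ramified fields or semistable representations.

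Let us mention the closest earlier work. Apart from \cite{Ef24}, the literature on Hahn-Witt series is mostly concerned with the expansions of algebraic elements \cite{La86,Ke01,WY26}. Polynomial Frobenius matrices were constructed by Wach for small weights \cite{Wa97}, by Berger, Li and Zhu for certain two-dimensional families \cite{BLZ04}, and by Le, Le Hung, Levin and Morra for Breuil-Kisin modules with generic descent data \cite{LLHLM23}. Katz-Gabber extensions were applied to $p$-adic differential equations by Crew \cite{Cr00} and Matsuda \cite{Ma02}. The equations we meet are Mahler equations, whose reduction to constant coefficients over Hahn series was studied by Roques \cite{Ro21}. To our knowledge, Theorems \ref{th:main} and \ref{th:algebraization} are new.

\medskip
{\noindent\bf Notation.} {\it Representations are continuous and finite-dimensional over $\Qpb$. We realize them over a finite extension $L$ of $K$ in $\Qpb$, which we enlarge when needed. Its ring of integers is $\cO$, with maximal ideal $\m$. We put $W=W(k)$ and $\breve W=W(\bar k)$. The norm of a matrix is the maximum of the norms of its entries. The word ``disc'' with no qualification means the open unit disc.}

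\section{Hahn series and Katz-Gabber extensions}\label{sec:KG}

In this section we define the Frobenius classes in the absolute Galois group $H$ of $k((u))$. A locally constant sheaf with finite stalks on $\Gm=\Spec k[u^{\pm1}]$ is called \emph{special} if it is tame at $\infty$ and its geometric monodromy group has a normal Sylow $p$-subgroup.

\begin{theo}[Katz-Gabber, {\cite[Theorem 1.4.1]{Ka86}}]\label{th:KG}
Restriction to $\Spec k((u))$ is an equivalence between the special finite \'etale covers of $\Gm$ and all the finite \'etale covers of $\Spec k((u))$.
\end{theo}

Hence the map $H\to\pi_1(\Gm)$ has a canonical retraction. For a closed point $x$ of $\Gm$ we denote by $\Fr_x$ the image in $H$ of the arithmetic Frobenius class of $x$. By Chebotarev's theorem, the union of the classes $\Fr_x$ is dense in $H$. We also have the class $\varphi_u$ in $H$, induced by the automorphism $\sum a_iu^i\mapsto\sum a_i^qu^i$ of the algebraically closed field of Hahn series $\bar k((u^\Q))$.

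A lisse sheaf of free $\cO$-modules is called special if all its finite quotients are special. The kernel of $\GL_n(\cO)\to\GL_n(\cO/\m)$ is a pro-$p$ group. Therefore, a sheaf which is tame at $\infty$ is special as soon as its reduction modulo $\m$ is special. For the same reason, the inertia at $\infty$ acts on such a sheaf through a finite group of order prime to $p$. So for some $N$ prime to $p$ its pullback along $u=v^{-N}$ extends to a lisse sheaf on $\Spec k[v]$.

\begin{lemma}\label{lem:Hahn}
Let $\cL$ be a special sheaf, let $T$ be the corresponding representation of $H$, and let $\cL'$ be the lisse sheaf on $\Spec k[v]$ obtained as above. Then $T$ with the action of $\varphi_u$ is isomorphic to the stalk of $\cL'$ at $v=0$ with the action of the arithmetic Frobenius.
\end{lemma}

\begin{proof}
The geometric monodromy group of $\cL'$ is pro-$p$, since it has a normal Sylow $p$-subgroup and the affine line over $\bar k$ has no non-trivial tame covers.

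Let $R\subset\bar k((u^\Q))$ be the subring of series supported in $\Q_{\le0}$. It contains $\bar k[v]$, where $v=u^{-1/N}$. The constant term is a ring homomorphism $R\to\bar k$, which extends the evaluation at $v=0$. If $b\in R$ has zero constant term, then $y=\sum_{i\ge1}b^{1/p^i}$ is a well-defined element of $R$, because only finitely many summands have a term below any given negative exponent. We have $y^p-y=b$, as in Abhyankar's example \cite{Ab56}. Thus $H^1(\Spec R,\Z/p)=0$. Since $\Spec R$ is connected, the pullback of $\cL'$ to $\Spec R$ is constant.

The global sections of this pullback map isomorphically to its stalks at the two geometric points $R\to\bar k((u^\Q))$ and $R\to\bar k$. Both maps commute with the coefficientwise Frobenius, which is an automorphism of $R$ over $k[v]$.
\end{proof}

\section{Polynomial models}\label{sec:models}

In this section $g\in uW[u]$ is any monic polynomial of degree $q$ such that $g\equiv u^q$ mod $p$. We denote by $\sigma$ the continuous $\cO$-linear substitution $u\mapsto g(u)$. It acts on $\cO[[u]]$, on the $p$-adic completion $\OE$ of $\cO[[u]][u^{-1}]$, and on the $p$-adic completion $\cO\langle u^{\pm1}\rangle$ of $\cO[u^{\pm1}]$. If $p\nmid N$ and $v^N=u^{-1}$, then it also acts on $\cO\langle v\rangle$, by
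$$\sigma(v)=v^q\bigl(g(u)/u^q\bigr)^{-1/N}.$$

We recall the correspondence of Katz \cite[Proposition 4.1.1]{Ka73}. Let $R$ be a $p$-complete flat $W$-algebra such that $R/p$ is a regular domain, with a $W$-linear lift $\sigma$ of the $q$-Frobenius. Then lisse sheaves of free $\cO$-modules on $\Spec R/p$ are equivalent to finite projective $\cO\otimes_WR$-modules $M$ with an isomorphism $\Phi:\sigma^*M\to M$. The equivalence commutes with $\sigma$-equivariant base change. We use its covariant form, in which the sheaf consists of the $\Phi$-invariant sections. If $R=W(\FF_{q^m})$, then $M=(T\otimes_W\breve W)^{\Gal(\bar k/\FF_{q^m})}$, and the linear map $\Phi^m$ is induced by the inverse of the arithmetic Frobenius of $T$.

We write bases as rows. If $\Phi(e)=eA$, then the matrix of $\Phi$ in the basis $eU$ is $U^{-1}A\sigma(U)$.

\begin{defi}\label{def:special}
A matrix $A\in M_n(\cO[u])$ is regular at infinity if for some $N$ prime to $p$ there is $U\in\GL_n(\cO[v^{\pm1}])$, where $v^N=u^{-1}$, such that
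$$B:=U^{-1}A\sigma(U)\in\GL_n(\cO\langle v\rangle).$$
In this case $A$ is invertible over $\cO\langle u^{\pm1}\rangle$, and it defines a lisse sheaf $\cL_A$ on $\Gm$ which is tame at $\infty$. We call $A$ special if moreover $\cL_A/\m$ is special. We denote by $V(A)$ the representation of $H$ over $\Qpb$ defined by $\cL_A$.
\end{defi}

For a matrix which is regular at infinity, being special depends only on $A$ mod $\m$, and it implies that $\cL_A$ is special. Taking determinants in the definition, we also see that $\det A$ is a unit of $\cO$ times a monic polynomial with all its roots in the disc.

\begin{prop}\label{prop:values}
Let $A$ be special. Then $\varphi_u^{-1}|V(A)$ is conjugate to $B|_{v=0}$. For a closed point $x$ of degree $m$, the operator $\Fr_x^{-1}|V(A)$ is conjugate to $A(\tilde x)A(g(\tilde x))\cdots A(g^{[m-1]}(\tilde x))$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem:Hahn} and base change along $W\langle v\rangle\to W$, $v\mapsto0$. By Hensel's lemma, an element of $\FF_{q^m}$ has a unique lift fixed by $g^{[m]}$. Hence $g(\tilde x)$ is the $q$-Frobenius conjugate of $\tilde x$, and the evaluation map $W\langle u^{\pm1}\rangle\to W(\FF_{q^m})$ at $\tilde x$ commutes with $\sigma$. After base change along this map, the matrix of $\Phi^m$ is the given product.
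\end{proof}

\begin{theo}\label{th:algebraization}
Let $\fM$ be a finite free $\cO[[u]]$-module with a $\sigma$-semilinear endomorphism $\Phi$, whose determinant is non-zero modulo $\m$. Then $\fM$ has a basis in which the matrix of $\Phi$ is special. The $\cO[u]$-span of such a basis is independent of choices and functorial in $\fM$.
\end{theo}

\begin{proof}
The module $\OE\otimes\fM$ defines a representation of $H$. Let $\cL$ be its special extension to $\Gm$, given by Theorem \ref{th:KG}. Choose $N$ and $\cL'$ as in Section \ref{sec:KG}, and let $M^\infty$ be the projective $\cO\langle v\rangle$-module corresponding to $\cL'$. Put $w=v^{-1}$ and $\fM'=\cO[[w]]\otimes_{\cO[[u]]}\fM$. Both $\fM'$ and $M^\infty$ are submodules of
$$\OE[w]\otimes\fM=\bigoplus_{i=0}^{N-1}w^i\,\OE\otimes\fM,$$
and each of them becomes this module after extension of scalars. Both are graded for this $\Z/N$-grading. For $M^\infty$ this holds because, over $k(\mu_N)$, the sheaf $\cL'$ is $\mu_N$-equivariant and the action of $\mu_N$ commutes with $\sigma$.

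For each $i$ we glue $\fM'/\m^i$ and $M^\infty/\m^i$ at $w=0$ by \cite{BL95}, and obtain a vector bundle on the projective line over $\cO/\m^i$ with coordinate $w$. By Grothendieck's existence theorem, these bundles come from a vector bundle $\cV$ on $\mathbb P^1_\cO$. By the theorem on formal functions, the global sections of $\cV$ with a pole of order at most $a$ along $v=0$ form the module $\fM'\cap v^{-a}M^\infty$. Hence
$$M':=\Gamma(\Spec\cO[w],\cV)=\fM'\cap M^\infty[v^{-1}].$$
The map $\cO[[w]]\otimes_{\cO[w]}M'\to\fM'$ is an isomorphism, since it is so modulo every $\m^i$. Put
\begin{equation}\label{eq:model}
M=\fM\cap M^\infty[v^{-1}].
\end{equation}
This $\cO[u]$-module is stable under $\Phi$. The module $M'$ is graded, and its part of degree $i$, $0\le i<N$, is $w^i\fM\cap M^\infty[v^{-1}]=w^iM$. It follows that $M'=\cO[w]\otimes_{\cO[u]}M$, that $M$ is finite projective over $\cO[u]$, and that $\cO[[u]]\otimes M=\fM$.

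By Seshadri's theorem \cite{Se58}, finite projective modules over a polynomial ring in one variable over $\cO$ are free. Choose a basis $e$ of $M$ and a basis $e'$ of $\Gamma(\Spec\cO[v],\cV)$. Then $e'=eU$ with $U\in\GL_n(\cO[v^{\pm1}])$, and $e'$ is a basis of $M^\infty$. So the matrix $A$ of $\Phi$ in the basis $e$ is polynomial and regular at infinity. Since $\cL_A=\cL$, it is special.

Conversely, let $e$ be any basis of $\fM$ with a special matrix $A$. Then $\cL_A=\cL$ by Theorem \ref{th:KG}, so $eU$ is a basis of $M^\infty$ for sufficiently divisible $N$. As $\cO[[u]]\cap\cO\langle v\rangle[v^{-1}]=\cO[u]$, the $\cO[u]$-span of $e$ is the module \eqref{eq:model}, which is functorial.
\end{proof}

We will apply this theorem in the following way. Let $\fN$ be a finite free $W[[u]]$-module with a Frobenius $\phi$ and a commuting $\Z_p$-linear action of $\cO$. Its direct summand on which the two actions of $W$ agree is stable under $\Phi=\phi^d$. It has depth two over the regular local ring $\cO[[u]]$, hence it is free over this ring. We call it the \emph{linearization} of $\fN$.

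\begin{proof}[Proof of Theorem \ref{th:finite_level}]
The valuation ring of $HW_{(K,\pi)}(\bar k)$ modulo $\pi$ is $\bar k[[u^\Q]]/u$. Hence the tilt of this field is $\bar k((u^\Q))$, where $u=(\pi^{1/p^j})_{j\ge0}$, and $\varphi_\pi$ acts on the tilt coefficientwise. So $\varphi_\pi$ corresponds to $\varphi_u$ under the identification $G_{K(\pi^{1/p^\infty})}\cong H$.

Let $T$ be a stable $\cO$-lattice in $V$. By \cite[\S\S1.3, 2.1]{Ki06}, the \'etale $\phi$-module of $T|_H$, for the lift $\phi(u)=u^p$, comes from a functorial finite free $\phi$-module $\fN$ over $W[[u]]$, and $(\fN/u)[1/p]\cong D_{\mathrm{st}}(V)$ as $\phi$-modules. It remains to apply Theorem \ref{th:algebraization} and Proposition \ref{prop:values}, with $g=u^q$, to the linearization of $\fN$.
\end{proof}

\section{Lubin-Tate towers}\label{sec:LT}

From now on $K$ is unramified over $\Q_p$, $f=\varpi u+\dots+u^p$ is a Lubin-Tate polynomial, and $g=\phi^d(u)$. We first compare the tower $(K_j)$ with the cyclotomic one, by the usual argument of Lubin and Tate. Then we prove the assertions about convergence and density made in the introduction.

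Let $\Ainf=W(\cO_{\C_p^\flat})$, let $\theta:\Ainf\to\cO_{\C_p}$ be Fontaine's map, and put $\mu=[(\zeta_{p^j})_j]-1$. We denote the cyclotomic character by $\chi$. Choose $c\in\breve W^*$ with $\phi(c)/c=\varpi/p$. It is unique up to $\Z_p^*$. There is a unique series
$$u=c\mu+\dots\in\breve W[[\mu]]\subset\Ainf\quad\text{such that}\quad\phi(u)=f(u).$$
Indeed, for any series $u$ the difference $\phi(u)-f(u)$ is divisible by $p$. Adding $b\mu^i$ to $u$, where $i\ge2$, changes the coefficient of $\mu^i$ in this difference by $p^i\phi(b)-\varpi b$, and this map is a bijection $\breve W\to p\breve W$. For $f=f_{\cyc}$ we take $u=\mu$.

Let $H_f\subset G_K$ be the stabilizer of $u$. By uniqueness,
\begin{equation}\label{eq:H_f}
H_f=\{\tau\in G_K:\ \chi(\tau)=c/\tau(c)\}.
\end{equation}
So $H_f$ is an extension of $\Gal(\bar k/k)$ by $G_{K^{\mathrm{ur}}(\mu_{p^\infty})}$, and it acts on $\breve W[[\mu]]=\breve W[[u]]$ through the coefficients. The elements $\pi_j=\theta(\phi^{-j}u)$ are as in the introduction, and any two such sequences are Galois conjugate. They are fixed by $H_f$, and $K^{\mathrm{ur}}(\pi_j)=K^{\mathrm{ur}}(\zeta_{p^j})$. Hence $H_f$ is the absolute Galois group of $K_\infty=\bigcup K_j$. The field of norms of $K_\infty$ is $k((u))\subset\C_p^\flat$, and so $H_f\cong H$ \cite{Wi83}. We define $\varphi_f$ and $\Fr_{f,x}$ to be the images of $\varphi_u$ and $\Fr_x$ in $G_K$.

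\begin{prop}\label{prop:limit}
For every finite Galois extension $K'/K$, the classes $\varphi_{\pi_j}$ and $\varphi_f$ have the same image in $\Gal(K'/K)$ for all large $j$.
\end{prop}

\begin{proof}
Put $K'_j=K'K_j$, and let $\cK'$ be the extension of $k((u))$ corresponding to $K'K_\infty$, with Galois group $\Delta$. We use the following property of the field of norms, see \cite[\S\S2, 4]{Wi83} or \cite[\S1.3]{Sc06}. There is a rational number $0<\varepsilon\le1$ such that for all large $j$ we have $\Gal(K'_j/K_j)=\Delta$, and $y\mapsto\theta([y^{1/p^j}])$ induces a $\Delta$-equivariant ring homomorphism from $\cO_{\cK'}$ to the image of $\cO_{K'_j}$ in $\cO_{\C_p}/p^\varepsilon$. It sends $u$ to $\pi_j$, and $a\in k$ to $[a^{1/p^j}]$.

Embed $K'_j$ into $HW_{(K_j,\pi_j)}(\bar k)$ over $K_j$, and let $\delta\in\Delta$ be induced by $\varphi_{\pi_j}$. The valuation ring of this field modulo $p^\varepsilon$ is $\bar k[[u^\Q]]/u^{r}$, where $r=\varepsilon[K_j:K]$ and $u$ is the image of $\pi_j$. Composing these maps and raising the coefficients to the power $p^j$, we get a homomorphism of $k[[u]]$-algebras
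$$\alpha:\cO_{\cK'}\to\bar k[[u^\Q]]/u^{r},\qquad\varphi_u\circ\alpha=\alpha\circ\delta.$$

Write $\cO_{\cK'}=k[[u]][y]$, let $P$ be the minimal polynomial of $y$, and write $\delta(y)=P_\delta(y)$ for a polynomial $P_\delta$ over $k[[u]]$. Since $P(\alpha(y))=0$, some root $y_1\in\bar k[[u^\Q]]$ of $P$ is congruent to $\alpha(y)$ modulo $u^{r/\deg P}$. Then $\varphi_u(y_1)$ and $P_\delta(y_1)$ are two roots of $P$ which are congruent modulo $u^{r/\deg P}$. For large $j$ they must be equal. Thus $\varphi_u$ induces $\delta$ through the embedding $y\mapsto y_1$.
\end{proof}

\begin{prop}\label{prop:dense}
The set $\Sigma$ of Corollary \ref{cor:dense} is dense in $G_K$.
\end{prop}

\begin{proof}
Let $\Omega\subset G_K$ be open and non-empty. For some integer $m>0$, the subset $\Omega_m$ of its elements which induce the $q^m$-Frobenius on $\bar k$ is non-empty. Since $\chi$ maps the inertia group onto $\Z_p^*$, the set $\chi(\Omega_m)$ is open. Let $K'/K$ be the unramified extension of degree $m$. The norm $\Nm_{K'/\Q_p}$ is surjective on units, and algebraic numbers are dense in $K'$. So there is an algebraic uniformizer $\varpi\in K'$ such that $\Nm_{K'/\Q_p}(p/\varpi)\in\chi(\Omega_m)$. Consider $f=u^p+\varpi u$ over $K'$. By \eqref{eq:H_f}, the set $\Omega$ meets $H_f$. Hence it meets one of the classes $\Fr_{f,x}$, since their union is dense in $H_f$.
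\end{proof}

\section{Wach modules}\label{sec:Wach}

Let $V$ be an effective crystalline representation, with a stable $\cO$-lattice $T$. In this section we describe, in terms of $\Dcris(V)$, special matrices which compute $V|_{H_f}$.

Let $\cR$ be the ring of holomorphic functions over $K$ on the disc with coordinate $\mu$. We need the following results of Wach, Colmez and Berger \cite[\S\S II.1, II.2, III.3, III.4]{Be04}. There is a functorial finite free $W[[\mu]]$-submodule $N(T)\subset\Ainf\otimes_{\Z_p}T$, stable under $\phi$ and $G_K$ and fixed pointwise by $G_{K(\mu_{p^\infty})}$, such that:
\begin{itemize}
\item[(a)] $\Ainf[1/\mu]\otimes_{W[[\mu]]}N(T)=\Ainf[1/\mu]\otimes_{\Z_p}T$;
\item[(b)] $N(T)/\phi^*N(T)$ is killed by a power of $\phi(\mu)/\mu$;
\item[(c)] $\Dcris(T[1/p])$ is contained in $\cR\otimes N(T)$, and it maps isomorphically onto $(N(T)/\mu)[1/p]$.
\end{itemize}

Fix a basis of the space $D$ from the introduction, and let $C$ be the matrix of $\Phi$. For $1\le j\le d$ choose an invertible matrix $R_j$ and integers $h_{j,1},\dots,h_{j,n}\ge0$ such that $\Fil_j^i$ is spanned by those columns of $R_j$ whose index $l$ satisfies $h_{j,l}\ge i$. The letter $\eta$ will always denote a non-zero root of $g$. Its \emph{level} is the smallest $j$ such that the polynomial $\phi^j(u)$ vanishes at $\eta$. For $\eta$ of level $j$ we put
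$$Z_\eta=R_j\cdot\diag\bigl((u-\eta)^{-h_{j,1}},\dots,(u-\eta)^{-h_{j,n}}\bigr).$$

\begin{prop}\label{prop:Wach}
There are a special matrix $A$ and a matrix $Y$, holomorphic on the disc, such that:

1) $V(A)\cong V|_{H_f}$, and every root of $\det A$ is a non-zero root of $g$;

2) $Y(0)$ is invertible and $A\sigma(Y)=YC$;

3) for every $\eta$, the matrix $YZ_\eta$ is holomorphic and invertible at $\eta$.
\end{prop}

\begin{proof}
The group $H_f$ acts on $\breve W[[\mu]]\otimes N(T)$ continuously and semilinearly, through $\Gal(\bar k/k)$. By unramified descent, the invariants form a finite free $W[[u]]$-module $\fN$ with $\breve W[[u]]\otimes\fN=\breve W[[\mu]]\otimes N(T)$. Since $u/\mu$ is a unit and $\Dcris(T[1/p])$ is fixed by $H_f$, the properties (a)-(c) hold for $\fN$ and the coordinate $u$.

Let $\fM$ be the linearization of $\fN$. By (a) we have $W(\C_p^\flat)\otimes\fM=W(\C_p^\flat)\otimes_WT$, so the representation attached to $\fM$ is $T|_{H_f}$. By (b) and Theorem \ref{th:algebraization}, we can choose a basis $e$ of $\fM$ with a special matrix $A$, and 1) holds. By (c), the chosen basis of $D$ has the form $eY$, where $Y$ is holomorphic and satisfies 2).

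To prove 3), consider the Eisenstein polynomial $\xi_j=\phi^j(u)/\phi^{j-1}(u)$, whose roots are the $\eta$ of level $j$. The map $\phi^{-j}$ induces a local homomorphism from the completed local ring of the disc at $\xi_j=0$ to $\BdR^+$. It sends $\xi_j$ to a uniformizer and $u$ to a unit. By (a), it identifies $\BdR^+\otimes\fN$ with
$$\BdR^+\otimes_{\Z_p}T=\sum_i\Fil^{-i}\BdR\otimes_K\Fil^i\Dcris(T[1/p]),$$
and on $\Dcris(T[1/p])$ this identification is $\phi^{-j}$. By faithful flatness, the completion of $\fN$ at $\xi_j=0$ is spanned by the subspaces $\xi_j^{-i}\phi^j(\Fil^i\Dcris(T[1/p]))$. Passing to the summand $\fM$ and to the point $\eta$, we see that $eYZ_\eta$ is a basis of the completion of $\fM$ at $\eta$.
\end{proof}

Condition 3) involves only finitely many Taylor coefficients of $Y$ at $0$, because $Y=A\sigma(Y)C^{-1}$ and $g(\eta)=0$. This is the source of the algebraicity. To use it, fix an integer $s$ such that
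\begin{equation}\label{eq:s}
s>h_{j,l}\ \text{ for all }j,l,\qquad|p|^s\|C^{-1}\|<1.
\end{equation}

\begin{defi}
A matrix $A\in M_n(\cO[u])$ is adapted to $D$ if there is a polynomial matrix $P$ of degree less than $s$, with $P(0)$ invertible, such that
\begin{gather}
A\sigma(P)\equiv PC\ \text{ mod }u^s,\label{eq:adapted1}\\
A\sigma(P)C^{-1}Z_\eta\ \text{ has no pole at }\eta,\text{ for every }\eta.\label{eq:adapted2}
\end{gather}
\end{defi}

The next lemma is a form of Dwork's trick, compare \cite[\S1.2]{Ki06}. It uses only \eqref{eq:s}, and not the fact that $C$ and $Z_\eta$ come from a representation.

\begin{lemma}\label{lem:Dwork}
Suppose that $A\in M_n(\cO[u])$ and $P$ satisfy \eqref{eq:adapted1}. Then there is a matrix $Y\equiv P$ mod $u^s$, holomorphic on the disc, such that $A\sigma(Y)=YC$. For any such $Y$, the difference $YZ_\eta-A\sigma(P)C^{-1}Z_\eta$ is holomorphic at $\eta$ and vanishes there.
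\end{lemma}

\begin{proof}
On the closed disc $|u|\le|p|$ we have $|g(u)|\le|p||u|$. By \eqref{eq:s} and \eqref{eq:adapted1}, the map $Y\mapsto A\sigma(Y)C^{-1}$ is a contraction of the space of holomorphic matrices on this closed disc which are congruent to $P$ modulo $u^s$. Let $Y$ be its fixed point. Every closed disc of radius less than $1$ is mapped into $|u|\le|p|$ by an iterate of $g$, so the equation $Y=A\sigma(Y)C^{-1}$ extends $Y$ to the whole disc. Finally, the difference in question is $A\sigma(Y-P)C^{-1}Z_\eta$, and $\sigma(Y-P)$ is divisible by $g^s$.
\end{proof}

Together with Proposition \ref{prop:values}, the following is our explicit reciprocity law.

\begin{theo}\label{th:reciprocity}
There exists a special matrix adapted to $D$. For every special matrix $A'$ adapted to $D$ we have $V(A')\cong V|_{H_f}$.
\end{theo}

\begin{proof}
Let $A$ and $Y$ be as in Proposition \ref{prop:Wach}. By Lemma \ref{lem:Dwork}, the matrix $A$ is adapted to $D$, with $P$ the truncation of $Y$.

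Now let $A'$ be special and adapted to $D$, and let $Y'$ be given by Lemma \ref{lem:Dwork}. The matrix $S=Y'Y^{-1}$ is meromorphic on the disc, its determinant is non-zero, and
\begin{equation}\label{eq:intertwiner}
SA=A'\sigma(S).
\end{equation}
It is holomorphic near $0$. It is holomorphic at each $\eta$, since $S=(Y'Z_\eta)(YZ_\eta)^{-1}$. At any point $z$ other than the $\eta$ the matrix $A$ is invertible, so $S$ is holomorphic at $z$ if it is holomorphic at $g(z)$. All the orbits of $g$ in the disc tend to $0$. Therefore $S$ is holomorphic everywhere.

We claim that $S$ is bounded. Let $\|\cdot\|_\rho$ be the Gauss norm of radius $\rho$, and put $m=\deg\det A$. For $\rho<1$ close to $1$ we have $\|\det A\|_\rho=\rho^m$ and $\|\sigma(S)\|_\rho\le\|S\|_{\rho^q}$. The equality $S\det A=A'\sigma(S)\adj(A)$ gives $\|S\|_\rho\le\rho^{-m}\|S\|_{\rho^q}$. Hence
$$\|S\|_{\rho^{1/q^i}}\le\rho^{-m/(q-1)}\|S\|_\rho\quad\text{for all }i\ge0,$$
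which proves the claim. So the entries of $S$ lie in $\cO[[u]][1/p]$, and $S$ is invertible over the field $\OE[1/p]$. By \eqref{eq:intertwiner}, it defines an isomorphism $V(A)\cong V(A')$.
\end{proof}

\section{Some computations}\label{sec:computations}

This section is not used in the proof of Theorem \ref{th:main}. Throughout, $K=\Q_p$.

First we recover the answer to Kontsevich's question. The Breuil-Kisin module of $\Q_p(-1)$ for $\pi=p$ has rank one, with Frobenius $c(u)(u-p)$ for a unit $c(u)$. Multiplying the basis by $\prod_{i\ge0}c(u^{p^i})/c(0)$, we make $c$ constant. The crystalline Frobenius equals $p$, so $A=p-u$. For $N=p-1$ and $U=v$ we get $B=pv^{p-1}-1$. By Proposition \ref{prop:values}, $\varphi_p$ acts by $-1$, as proved in \cite{Ef24}.

Now let $f=g=u^p+pu$, and put $z=u^{p-1}$, $Q=z+p$. For $h\ge1$ and $|a|<1$, let $V_{h,a}$ be the crystalline representation with Hodge jumps $0$ and $h$, for which
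$$C=\begin{pmatrix}a&-p^h\\1&0\end{pmatrix}$$
and the Hodge line is spanned by the second basis vector. We can take $R_1=C$, so that $C^{-1}Z_\eta=\diag(1,(u-\eta)^{-h})$. Following \cite{BLZ04}, put $y=\prod_{i\ge0}\sigma^{2i}(Q/p)^h$, and consider
$$A=\begin{pmatrix}b&-Q^h\\1&0\end{pmatrix},\qquad b\in\cO[u],\qquad b\equiv a\,\frac{y}{\sigma(y)}\ \text{ mod }u^h.$$
The matrix $\diag(y,\sigma(y))$ solves the equation $A\sigma(Y)=YC$ modulo $u^h$. It can be corrected to a solution modulo any higher power of $u$. Indeed, for $i\ge h$ the operator $X\mapsto p^iCX-XC$ is invertible, since the valuations of the eigenvalues of $C$ differ by less than $h$. The upper right entry of this solution is divisible by $u^h$. Hence the second column of $A\sigma(Y)$ is divisible by $Q^h$, and $A$ is adapted to $D$.

We have $\sigma^i(z)\equiv p^{i(p-1)}z$ mod $z^2$, and so
$$\frac{y}{\sigma(y)}\equiv1+\frac{hz}{p}\sum_{i\ge0}(-p^{p-1})^i=1+\frac{hz}{p+p^p}\ \text{ mod }z^2.$$

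If $h\le p-1$, we take $b=a$, $N=p+1$ and $U=\diag(v^h,v^{ph})$. Then both $B$ mod $\m$ and $B|_{v=0}$ are equal to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Thus $A$ is special, and $\varphi_f^2=-1$ on $V_{h,a}$. For $x\in\FF_p^*$ we have $Q(\tilde x)=1$, so $\Fr_{f,x}$ has characteristic polynomial $X^2-aX+1$. In particular, its trace on the $p$-adic Tate module of an elliptic curve with good supersingular reduction is the usual integer $a_p$.

If $p>2$, $h=p+1$ and $|a|\le|p|$, we take $b=a+\beta z$, where $\beta=(p+1)a/(p+p^p)$. For $N=1$ and $U=\diag(u^{-1},u^{-p})$ we get
$$B=\begin{pmatrix}b/Q&-Q/z\\z/Q&0\end{pmatrix},\qquad B|_{v=0}=\begin{pmatrix}\beta&-1\\1&0\end{pmatrix}.$$
Again $B$ is constant modulo $\m$, so $A$ is special. This proves \eqref{eq:example}.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

In both parts of the proof we move the matrix of Proposition \ref{prop:Wach} to a nearby matrix over $F$, and then show that the representation has not changed. The first step is provided by the following standard fact.

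\begin{lemma}\label{lem:specialization}
Let $F\subset\Qpb$ be algebraically closed, and let $a\in\Qpb^{\,r}$. Every neighbourhood of $a$ contains a point of $F^r$ which satisfies all the polynomial equations over $F$ satisfied by $a$.
\end{lemma}

\begin{proof}
These equations follow from finitely many of them. Since $F\supset\overline\Q$ is dense in $\Qpb$, every ball around $a$ has a centre in $F^r$. The existence of a solution in such a ball is a first order statement with parameters in $F$. It descends to $F$ by the model completeness of algebraically closed non-trivially valued fields \cite{Ro56}.
\end{proof}

\subsection{Algebraicity of the eigenvalues}\label{ssec:direct}

Assume first that $V$ is effective. Choose $C$ and the $R_j$ over $F$. By Theorem \ref{th:reciprocity} there is a special matrix $A$ adapted to $D$. Let $U$ and $P$ be the corresponding auxiliary matrices.

The coefficients of $g$ are algebraic numbers. Hence so are the roots $\eta$, the points $\tilde x$, and the coefficients of the Laurent series $\sigma(v)^{\pm1}$. Consider the finitely many coefficients of $A$, $U$, $U^{-1}$ and $P$. Each of the following is a system of polynomial equations over $F$ in these coefficients: the identity $UU^{-1}=1$, the absence of a pole of $U^{-1}A\sigma(U)$ at $v=0$, and the conditions \eqref{eq:adapted1} and \eqref{eq:adapted2}.

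By Lemma \ref{lem:specialization}, there are matrices $A'$, $U'$, $U'^{-1}$ and $P'$ over $F$, arbitrarily close to the given ones, which satisfy the same equations. After enlarging $L$, we may assume that $A'$, $U'$ and $U'^{-1}$ have coefficients in $\cO$ and are congruent to $A$, $U$ and $U^{-1}$ modulo $\m$, and that $P'(0)$ is invertible. The matrix $B'=U'^{-1}A'\sigma(U')$ has entries in $\cO\langle v\rangle$ and is congruent to $B$, so it is invertible. Thus $A'$ is regular at infinity. It is special because $A'\equiv A$ mod $\m$, and it is adapted to $D$.

By Theorem \ref{th:reciprocity}, we have $V(A')\cong V|_{H_f}$. Now \eqref{eq:adapted1} and Proposition \ref{prop:values} give the three conjugacies of Theorem \ref{th:main}, with $A'$ and $U'$ in place of $A$ and $U$. All the matrices which appear in them have entries in $F$.

A general $V$ is a Tate twist of an effective representation whose filtered module is also defined over $F$. The assertion about the eigenvalues follows from the effective case, applied to this representation and to $\Q_p(-1)$. This proves part 1).

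\subsection{The converse}

We need a lemma on morphisms of \'etale modules. The first half of its proof follows an idea of Fontaine \cite[\S B.1]{Fo90}.

\begin{lemma}\label{lem:poles}
Let $A$ and $A'$ be special matrices such that all the roots of $\det A$ and $\det A'$ are roots of $g$. Let $S\in M_n(\OE[1/p])$ satisfy $SA=A'\sigma(S)$. Then $S$ is meromorphic on the disc, with no poles outside $0$.
\end{lemma}

\begin{proof}
We may assume that $S$ has entries in $\OE$. Let $J\subset\OE$ be the $\cO[[u]]$-submodule generated by $1$ and these entries, and put $J^*=J[1/p]\cap\OE$. Put $\delta=\det A'$ and $m=\deg\delta$. Since $\delta\sigma(S)=\adj(A')SA$, the operator $\Psi(y)=\delta\sigma(y)$ preserves $J$.

Let $y\in J^*$, say $p^ay\in J$. The elements of the finitely generated module $J$ have poles of bounded order modulo $p^{a+1}$. Hence the elements $\Psi^i(y)$ have poles of bounded order modulo $\m$. Modulo $\m$ we have $\ord_u\Psi(y)=q\ord_u(y)+m$, so this forces $\ord_u(y\text{ mod }\m)\ge-m/(q-1)$. As $J^*/\m J^*$ embeds into $\OE/\m$, the $\cO$-module $J^*/\cO[[u]]$ is finite-dimensional modulo $\m$. It is $p$-adically separated, being contained in $\OE/\cO[[u]]$. So it is finitely generated over $\cO$, and it is killed by a monic polynomial in $u$. Therefore $S$ is meromorphic on the disc, with finitely many poles.

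Suppose that $S$ has a non-zero pole, and let $z$ be a pole of maximal absolute value. Choose $z'$ with $g(z')=z$. Then $|z|<|z'|<1$, and $A$ and $A'$ are invertible at $z'$. The matrix $\sigma(S)=A'^{-1}SA$ has a pole at $z'$, hence so does $S$. This is a contradiction.
\end{proof}

Now let $f=f_{\cyc}$, and suppose that $V$ is semisimple and that the eigenvalues of all the $\Fr_{f,x}$ lie in $F$. This assumption passes to direct summands and to Tate twists. So we may assume that $V$ is irreducible and effective.

Then $V|_{H_f}$ is irreducible. Indeed, it is semisimple since $H_f$ is normal. The space $\End_{H_f}(V)$ is a subrepresentation of the semisimple crystalline representation $\End(V)$, so it is a sum of crystalline characters $\psi$ of $G_K/H_f$. Each of them satisfies $V\otimes\psi\cong V$, so it has finite order and is therefore unramified. Since $K_\infty/K$ is totally ramified, it is trivial. Thus $\End_{H_f}(V)$ consists of scalars.

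Choose any $C$ and $R_j$, and take $A$ and $Y$ from Proposition \ref{prop:Wach}, with the auxiliary matrices $U$ and $P$. This time we apply Lemma \ref{lem:specialization} to the coefficients of $A$, $U^{\pm1}$, $P$, $C^{\pm1}$ and the $R_j$. We denote the resulting matrices over $F$ by primes, and we define $Z'_\eta$ and the filtrations $\Fil'_j$ using $R'_j$ and the same integers $h_{j,l}$. If the approximation is close enough, then the following hold.
\begin{itemize}
\item The matrix $A'$ is special, as in Section \ref{ssec:direct}. Its determinant is a constant multiple of $\det A$, since the roots of $\det A$ are algebraic.
\item The inequalities \eqref{eq:s} and the equations \eqref{eq:adapted1}, \eqref{eq:adapted2} hold for the primed matrices. The matrices $P'(0)$ and $R'_j$, and the values at $\eta$ of the matrices in \eqref{eq:adapted2}, remain invertible. By Lemma \ref{lem:Dwork}, there is a holomorphic matrix $Y'$ such that $A'\sigma(Y')=Y'C'$, the matrix $Y'(0)$ is invertible, and $Y'Z'_\eta$ is holomorphic and invertible at $\eta$.
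\item Each $\Fr_x^{-1}$ has the same trace on $V(A')$ and on $V(A)$. Indeed, by Proposition \ref{prop:values} this trace is a polynomial over $\overline\Q$ in the coefficients of the matrix, and its value at $A$ lies in $F$.
\end{itemize}
The classes $\Fr_x$ are dense and $V(A)$ is irreducible, so $V(A')\cong V(A)$. Let $S\in\GL_n(\OE[1/p])$ be the corresponding solution of $SA=A'\sigma(S)$. By Lemma \ref{lem:poles}, both $S$ and $S^{-1}$ are meromorphic on the disc and holomorphic outside $0$.

The meromorphic matrix $X=Y'^{-1}SY$ satisfies $XC=C'\sigma(X)$. The function $t=\log(1+u)$ is a local parameter at $0$ and at every $\eta$, and $\sigma(t)=qt$. Expand $X=\sum_mX_mt^m$ at $0$. Then
$$X_mC=q^mC'X_m.$$
So only finitely many $X_m$ are non-zero, and the expansion holds on the whole disc. For $\eta$ of level $j$, the lattice spanned by the columns of $Z_\eta$ over the completed local ring at $\eta$ consists of the series $\sum_it^{-i}y_i$ with $y_i\in\Fil^i_j$. The matrix $Z_\eta'^{-1}XZ_\eta=(Y'Z'_\eta)^{-1}S(YZ_\eta)$ is holomorphic at $\eta$. Therefore
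$$X_m(\Fil_j^i)\subset{\Fil'}_j^{\,i-m}\quad\text{for all }i,j,m.$$
In the same way $X^{-1}=\sum_mX'_mt^m$, where the $X'_m$ satisfy these relations with the primed and unprimed data exchanged.

Each product $X'_{-m}X_m$ commutes with $C$ and preserves all the $\Fil_j$. So it defines an endomorphism of $\Dcris(V)$, and it is a scalar since $V$ is irreducible. The sum of these products is $1$, so one of them is non-zero. For this $m$, the matrix $X_m$ identifies $(C,\Fil_j^i)$ with $(q^mC',{\Fil'}_j^{\,i-m})$. The latter data are defined over $F$. This proves part 2), and completes the proof of Theorem \ref{th:main}.

\begin{proof}[Proof of Corollary \ref{cor:dense}]
The density is Proposition \ref{prop:dense}. Restriction to the unramified extension of degree $m$ replaces $\Phi$ by $\Phi^m$, and the filtrations $\Fil_j$ by the filtrations $\Phi^i(\Fil_j)$, $0\le i<m$. So it preserves the property of being defined over $F$. By Theorem \ref{th:main}, the module $\Dcris(V)$ is defined over an algebraically closed field $F$ if and only if $F$ contains the eigenvalues of all the elements of $\Sigma$.
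\end{proof}

\end{document}
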